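# Innovation-based sampling of Lévy processes: a distribution-free law for reversals and a universal estimation gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Ephremides and Pappas sample a Wiener process whenever it leaves the range of its earlier samples by a threshold δ. They show that about log n of the first n samples reverse direction and that the number of samples grows like √t. They also find numerically that using silence lowers the mean-square error by 82.14%.

We prove the reversal law for every symmetric Lévy process, with no moment or regularity assumption. The number of reversals is within L¹-distance 4.6 of a Poisson variable of mean log(n/2), whatever the process and the threshold. Up to an absolute constant, the Wiener process maximizes the expected number of reversals among all Lévy processes. For every centred process of finite variance, we prove the reversal law and show that the estimation gain converges to one explicit constant. For asymmetric stable processes the reversal law changes, and we determine it.

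## 1. Setting and previous results

Let X be a real Lévy process with X₀ = 0, not identically zero, and fix δ > 0. Put S₀ = 0. Let $M_n$ and $m_n$ be the maximum and minimum of $X_{S_0},\dots,X_{S_n}$, and let

$$S_{n+1}=\inf\{t>S_n: X_t\notin(m_n-\delta,\,M_n+\delta)\}.$$

Write $D_n=+1$ if sample n is a new maximum (an *upper* sample), and $D_n=-1$ if it is a new minimum (a *lower* sample). The *spread* $r_n=M_n-m_n$ satisfies $r_n\ge n\delta$. Set

$$I_n=\mathbf 1\{D_n\ne D_{n-1}\},\qquad V_n=\sum_{j=2}^n I_j,\qquad N_t=\max\{n:S_n\le t\}.$$

For an estimator $\hat X$, let $\mathcal J_n=E\int_0^{S_n}(X_t-\hat X_t)^2dt$. The zero-order hold (ZOH) estimator is the last sample. The MMSE estimator is the conditional mean given the samples, their times, and the absence of a further sample.

The best previous results on this sampler are those of Luo, Ephremides and Pappas [1], for the standard Wiener process.

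* The $I_n$ are independent, with $P(I_n=1)=1/(n+1)$. Hence $EV_n=\log n+O(1)$, $V_n/\log n\to1$ a.s., and $V_n$ is asymptotically normal.
* $\sqrt{8t/\pi}/\delta-2<EN_t\le\sqrt{8t/\pi}/\delta$, and the sampling times have explicit Laplace transforms.
* The MMSE estimator is given by a series. Its asymptotic gain over ZOH is evaluated numerically as 82.14%, without a proof that the limit exists. Limits are proved for simpler estimators, the best gain being about 81.85%.

These proofs rely on the identity $r_n=n\delta$ and on Brownian exit formulas. Neither is available when X jumps. The exact value $1/(n+1)$ also fails. For a compound Poisson process with jump density $e^{-|x|}/2$, overshoots are standard exponential, so optional stopping and Jensen's inequality give

$$P(I_2=1)=E\frac{\delta+1}{r_1+2\delta+2}>\frac13 .$$

Among related work, Brémont et al. [2] give a scaling argument for a 1/n decay of "flips" of asymptotically scale-invariant walks, where n counts visited sites. One-sided records of random walks are well understood. Majumdar and Ziff [3] treat symmetric continuous steps, and Lu, Li and Yao [4] give limit laws for threshold records. These results give the order √t, but do not describe how upper and lower records interleave. Markov chains of alternating extrema of Lévy processes appear in Fourati [5].

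## 2. New results

**Theorem 1 (the Wiener process is extremal).** For every X, every δ > 0 and every n ≥ 2,

$$EV_n\le\log(n/2)+4 .$$

Moreover, $\limsup_n V_n/\log n\le1$ almost surely.

Below, 𝒫 is a unit-rate Poisson process constructed on an extension of the probability space of X.

**Theorem 2 (all symmetric processes).** Let X be symmetric.

(a) For all n ≥ 2,

$$E\,|V_n-\mathcal P(\log(n/2))|\le4.6,\qquad -3.6\le EV_n-\log(n/2)\le1 .$$

(b) Almost surely,

$$V_n=\mathcal P(\log n)+O(\log\log n).\tag{1}$$

(c) For all n ≥ 2, $\ \frac1{300n}\le P(I_n=1)\le\frac{16}n$.

(d) There is $c=c(X,\delta)\in(0,\infty)$ such that $c\sqrt t-2\le EN_t\le c\sqrt t$ for all t ≥ 0.

Relation (1) gives $V_n/\log n\to1$ a.s. and $(V_n-\log n)/\sqrt{\log n}\Rightarrow\mathcal N(0,1)$. It also gives the functional central limit theorem and the law of the iterated logarithm on the scale log n.

For d = ±1, let $\tau^d_x=\inf\{t:dX_t\ge x\}$. Let $e^{\rm ZOH}(r,d)$ and $e^{\rm MMSE}(r,d)$ be the expected integrated squared errors over a sampling interval that starts with spread r after a sample of direction d.

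**Theorem 3 (all centred processes of finite variance).** Suppose $EX_1=0$ and $EX_1^2=\sigma^2<\infty$. Then $\mu_d=E|X_{\tau^d_\delta}|$ is finite, and the following hold.

(a) Relation (1) holds, and $EV_n=\log n+O(1)$.

(b) $EN_t\sim\sigma\sqrt{2t/\pi}\,(1/\mu_++1/\mu_-)$.

(c) As r → ∞, $e^{\rm ZOH}(r,d)\sim\mu_dr^3/(6\sigma^2)$ and $e^{\rm MMSE}(r,d)/e^{\rm ZOH}(r,d)\to1-G$, where

$$G=\frac{12}{\pi^2}\int_0^\infty\frac{\big(\sum_{k\ge1}(-1)^{k+1}e^{-k^2v}\big)^2}{\sum_{k\ge1,\ k\text{ odd}}e^{-k^2v}}\,dv .$$

If also $E|X_1|^3<\infty$, then $\mathcal J_n^{\rm ZOH}<\infty$ and $\mathcal J_n^{\rm MMSE}/\mathcal J_n^{\rm ZOH}\to1-G$.

Numerically G ≈ 0.8214. Thus the gain observed in [1] is a true limit, and it depends neither on δ nor on the law of the source.

**Theorem 4 (stable processes).** Let X be strictly stable, with $\theta=\min\{P(X_1>0),P(X_1<0)\}>0$. Then $V_n/\log n\to2\theta$ a.s., and

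$$\frac{V_n-2\theta\log n}{\sqrt{\log n}}\Rightarrow\mathcal N\big(0,\ 4\theta(\theta^2+(1-\theta)^2)\big).$$

So every limit in (0,1] occurs, and (1) can fail when neither symmetry nor finite variance is assumed.

The statements about reversals in Theorems 1–3 also hold for random walks, since a walk and the associated compound Poisson process have the same sample values. The numerical constants are not optimized. We do not extend the exact Laplace transforms of [1].

The main idea is to show that the hazard accumulated during each run of equal directions is a standard exponential variable, up to a summable error. This adapts the classical hazard transform of i.i.d. record values [6].

We use standard facts about Lévy processes from [7]. In particular, X either drifts to ±∞ or *oscillates* (is unbounded in both directions), and the processes in Theorems 2–4 oscillate. Exit times from bounded intervals have finite mean.

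## 3. Runs and exponential variables

In this section X oscillates. For r ≥ 0, define

$$p_d(r)=P(\tau^d_{r+\delta}<\tau^{-d}_\delta),\qquad\Lambda_d(r)=-\log p_d(r).$$

Then $p_+(0)+p_-(0)=1$, and $p_d$ decreases to 0. Also $p_d(r)>0$. Otherwise, restarting at each successive move by δ in direction −d would show that dX is bounded above.

**Lemma 1.** For x ≥ δ, $\ p_d(x)\ge p_d(x-\delta)\,(1-p_{-d}(x))$.

*Proof.* Take d = +1. With probability $p_+(x-\delta)$, the process reaches [x,∞) before (−∞,−δ]. From there, with probability $1-p_-(x)$, it rises by δ before it falls by x+δ. If both happen, then $\tau^+_{x+\delta}<\tau^-_\delta$. ∎

A *run* is a maximal block of consecutive samples with the same direction. Since X oscillates, all runs are finite. Let $d_k$ be the direction of run k, and $\nu_k$ the index of its last sample. Put $\nu_0=0$ and

$$R_k=r_{\nu_k},\qquad Z_k=\Lambda_{-d_k}(R_k).$$

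Note that $V_n=\#\{k\ge1:\nu_k<n\}$.

By the strong Markov property, the conditional probability of a reversal at sample j+1, given the path up to $S_j$, is $h_j=p_{-D_j}(r_j)$. Since $h_{\nu_k}=e^{-Z_k}$, every f ≥ 0 satisfies

$$E\sum_{k\ge1}f(\nu_k,e^{-Z_k})=E\sum_{j\ge1}h_j\,f(j,h_j).\tag{2}$$

In particular,

$$B_n:=\#\{k\ge1:\nu_k<n,\ Z_k>\log n\}\quad\text{satisfies}\quad EB_n\le1.\tag{3}$$

Adjoin i.i.d. uniform variables $\omega_1,\omega_2,\dots$ on (0,1), independent of X. Let $\mathcal G_k$ be generated by $D_1$, $\nu_k$, the first $\nu_k$ sample values, and $\omega_1,\dots,\omega_k$.

**Lemma 2.** There are standard exponential variables $\xi_k$, each $\mathcal G_k$-measurable and independent of $\mathcal G_{k-1}$, such that

$$\Lambda_{d_k}(R_k)-\Lambda_{d_k}(R_{k-1})=\xi_k+\varepsilon_k,\qquad0\le\varepsilon_k\le-\log(1-e^{-Z_k}).\tag{4}$$

Moreover, $E\sum_k\varepsilon_k<\infty$ and $\liminf Z_k/k>0$ a.s.

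*Proof.* Write $d=d_k$ and $r=R_{k-1}$. Let Y be the increment process of X after time $S_{\nu_{k-1}}$.

For k ≥ 2, the event $\{\nu_{k-1}=j\}$ says that sample j lies in run k−1 and that sample j+1 is a reversal. The first condition is known at time $S_j$. The second is the event $\{\tau^d_{r+\delta}<\tau^{-d}_\delta\}$ for the increments after $S_j$. Hence, given $\mathcal G_{k-1}$, the process Y has the law of X conditioned on this event. The same holds for k = 1, where the event is $\{D_1=d\}$.

The first sample of run k+1 is taken at the time $\tau^{-d}_\delta$ of Y. Before that time, dY takes the value $R_k$ and stays below $R_k+\delta$. Therefore, with passage times referring to Y,

$$\{\tau^d_{x+\delta}<\tau^{-d}_\delta\}\subset\{R_k>x\}\subset\{R_k\ge x\}\subset\{\tau^d_x<\tau^{-d}_\delta\}.$$

For x ≥ r+δ, both outer events are contained in the conditioning event. So

$$\frac{p_d(x)}{p_d(r)}\le P(R_k>x\mid\mathcal G_{k-1})\le P(R_k\ge x\mid\mathcal G_{k-1})\le\frac{p_d(x-\delta)}{p_d(r)}.\tag{5}$$

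Define $e^{-\xi_k}$ as the value at $x=R_k$ of

$$P(R_k>x\mid\mathcal G_{k-1})+\omega_kP(R_k=x\mid\mathcal G_{k-1}).$$

This randomized probability transform is uniform and independent of $\mathcal G_{k-1}$. Since $R_k\ge r+\delta$, inequality (5) gives

$$\Lambda_d(R_k-\delta)-\Lambda_d(r)\le\xi_k\le\Lambda_d(R_k)-\Lambda_d(r).$$

Lemma 1 now gives (4).

For k ≥ 3, monotonicity and (4) give

$$Z_k\ge\Lambda_{d_{k-1}}(R_{k-1})\ge Z_{k-2}+\xi_{k-1}.$$

So $\liminf Z_k/k>0$, and $Ee^{-Z_k}$ decays geometrically. Also $e^{-Z_k}\le\max_dp_d(0)<1$, so $\varepsilon_k\le Ce^{-Z_k}$ for a constant C. ∎

Put $\Gamma_k=\xi_1+\dots+\xi_k$ and $\mathcal P(z)=\#\{k\ge1:\Gamma_k\le z\}$. This is the Poisson process in the theorems.

**Lemma 3.** Almost surely:

(i) $Z_k\le\log\nu_k+2\log\log\nu_k$ for all large k.

(ii) If $Z_k=O(k)$, then $\log\nu_k=\max_{j\le k}Z_j+O(\log k)$.

(iii) If $Z_k=\Gamma_k+O(1)$, then (1) holds.

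*Proof.* (i) By (2), the expected number of violations with $\nu_k\ge2$ is at most $\sum_{j\ge2}1/(j\log^2j)<\infty$.

(ii) Whether sample j lies in run k is known at time $S_j$. Hence

$$E\sum_{j\in\text{run }k}h_j=\sum_jP(\nu_k=j)=1.$$

Within run k we have $h_j\ge e^{-Z_k}$. By Markov's inequality and Borel–Cantelli, $\nu_k-\nu_{k-1}\le k^2e^{Z_k}$ for all large k. Thus

$$\log\nu_k\le\max_{j\le k}Z_j+3\log k+O(1).$$

In particular $\log\log\nu_k=O(\log k)$, and (i) gives the reverse bound.

(iii) If $V_n=k$, then $\nu_k<n\le\nu_{k+1}$. Since $\xi_{k+1}=O(\log k)$, part (ii) gives $\log n=\Gamma_k+O(\log k)$. For each fixed C, Chernoff's bound and Borel–Cantelli show that only O(log k) Poisson points lie within C log k of $\Gamma_k$. So $\mathcal P(\log n)=k+O(\log k)$, and $k\sim\log n$. ∎

## 4. Proof of Theorem 1

Assume first that X oscillates. Put $\bar\Lambda=(\Lambda_++\Lambda_-)/2$ and $\ell_0=\bar\Lambda(0)$. Since $p_+(0)p_-(0)\le1/4$, we have $\ell_0\ge\log2$.

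**Comparison with a two-state chain.** Both $\Lambda_\pm$ are nondecreasing. So $A_d(\bar\Lambda(r))=\Lambda_d(r)$ defines a nondecreasing 2-Lipschitz function on the range of $\bar\Lambda$. Extend it to $[\ell_0,\infty)$ by continuity and linear interpolation. Then $A_+(\ell)+A_-(\ell)=2\ell$, and both functions tend to infinity. Their a.e. derivatives $\lambda_\pm$ are nonnegative and sum to 2.

Define

$$\ell_k=\min\{\ell:A_{d_k}(\ell)=A_{d_k}(\ell_{k-1})+\xi_k\},\qquad J(z)=\#\{k\ge1:\ell_k\le z\}.$$

By (4) and induction, $\ell_k\le\bar\Lambda(R_k)$. Given $D_1$, the $\ell_k$ are the jump times of a Markov chain d(ℓ) on {±1} that leaves state d at rate $\lambda_d(\ell)$.

**Counting the jumps.** Set

$$g(\ell)=\int_\ell^\infty e^{-2(s-\ell)}(\lambda_+(s)-\lambda_-(s))\,ds,\qquad\varphi_d=\frac{d\,g}2-\frac{g^2}4 .$$

Then $|g|\le1$ and $-3/4\le\varphi_d\le1/4$. Differentiating g gives $\lambda_d=1+d\,(g-g'/2)$ a.e.

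In state d, the process $J(\ell)+\varphi_{d(\ell)}(\ell)$ jumps by $1-d\,g$ at rate $\lambda_d$. Its drift is therefore

$$\lambda_d(1-d\,g)+\frac{d\,g'}2-\frac{gg'}2=1-g^2 .$$

Hence

$$J(z)+\varphi_{d(z)}(z)-\varphi_{D_1}(\ell_0)-\int_{\ell_0}^z(1-g(s)^2)\,ds$$

is a martingale starting at 0. Its jumps have size at most 2 and rate at most 2, so it is o(z) a.s. Consequently,

$$EJ(z)\le(z-\ell_0)^++1,\qquad\limsup_{z\to\infty}J(z)/z\le1\ \text{ a.s.}\tag{6}$$

**Back to the sampler.** Since $Z_{k+1}=\Lambda_{d_k}(R_{k+1})\ge\Lambda_{d_k}(R_k)$, we have

$$\ell_k\le\bar\Lambda(R_k)\le(Z_k+Z_{k+1})/2.$$

Among the indices $1\le k\le V_n-1$, at most $2B_n$ therefore have $\ell_k>\log n$. Thus

$$V_n\le1+2B_n+J(\log n),$$

and (3) and (6) give the bound on $EV_n$. By Lemma 3(i), we also have $V_n-1\le J(\log n+2\log\log n)$ for all large n. This gives the almost sure bound.

**Processes that drift.** If X drifts to ±∞, then $V_n$ is a.s. bounded, so only the expectation needs proof. Delete the jumps of X of modulus greater than b. Then add an independent Poisson process of rate 1/b, with jump size chosen to make the total mean zero.

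For large b the resulting process is nonzero and centred, so it oscillates. As b → ∞, it agrees with X on $[0,S_n]$ with probability tending to 1. Since $V_n\le n$, the bound passes to the limit. ∎

## 5. Proof of Theorem 2

By symmetry, $p_+=p_-$ and $p_\pm(0)=1/2$. So (4) telescopes:

$$Z_k=\log2+\Gamma_k+\sum_{j\le k}\varepsilon_j.\tag{7}$$

Part (b) follows from Lemmas 2 and 3(iii).

Let $\Sigma=\sum_j\varepsilon_j$. By (4) and (7), $\varepsilon_j\le-\log(1-e^{-\Gamma_j}/2)$. Therefore

$$E\Sigma\le\int_0^\infty-\log(1-e^{-s}/2)\,ds=\sum_{i\ge1}\frac{2^{-i}}{i^2}<0.6 .$$

**Part (a).** Put $K=\#\{k\ge1:Z_k\le\log n\}$ and $K'=\mathcal P(\log(n/2))$. Then $K\le K'$ and $V_n\le K+B_n$. By (3),

$$E(V_n-K')^+\le1.\tag{8}$$

The index $\kappa=K+1$ is a $(\mathcal G_k)$-stopping time, and (7) gives $\Gamma_\kappa>\log(n/2)-\Sigma$. The variables $\xi_k$ after κ are independent of $\mathcal G_\kappa$. Hence

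$$E(K'-K)\le1+E(\log(n/2)-\Gamma_\kappa)^+\le1.6.\tag{9}$$

It remains to bound $(K-V_n)^+$. On $\{Z_k\le z\}$, (7) gives $P(Z_{k+1}>z\mid\mathcal G_k)\ge e^{Z_k-z}$. The events $\{Z_k\le z<Z_{k+1}\}$ are disjoint. Summing over k and using (2),

$$E\,\#\{j\ge1:h_j\ge e^{-z}\}=E\sum_ke^{Z_k}\mathbf 1\{Z_k\le z\}\le e^z .$$

By symmetry $h_j$ is nonincreasing in j, so $P(h_n\ge e^{-z})\le e^z/n$.

Now let $\kappa'=V_n+1=\min\{k:\nu_k\ge n\}$, which is also a stopping time. Since $Z_{\kappa'}\ge-\log h_n$, we get $P(\log n-Z_{\kappa'}\ge s)\le e^{-s}$. The later increments of Z dominate the later $\xi_k$, so

$$E(K-V_n)^+\le1+E(\log n-Z_{\kappa'})^+\le2.\tag{10}$$

By (9) and (10), $E(K'-V_n)^+\le3.6$. Together with (8), this proves (a).

**Part (c).** The sequence $b_n=P(I_n=1)=Eh_{n-1}$ is nonincreasing. By (a), for 2 ≤ m ≤ n,

$$\Big|\sum_{m<j\le n}b_j-\log(n/m)\Big|\le4.6 .$$

For n ≥ 3, take $m=\lceil n/2\rceil$ to get $(n/3)b_n\le\log2+4.6<16/3$. The case n = 2 is trivial. Summing over $n<j\le300n$ instead gives $299nb_n\ge\log300-4.6>1$.

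**Part (d).** Write $\bar X_t=\sup_{s\le t}X_s$. The upper samples occur at the renewal times

$$U_0=0,\qquad U_{i+1}=\inf\{t>U_i:X_t\ge X_{U_i}+\delta\},$$

and $X=\bar X$ at each of them. Let $N_t^+$ count the upper samples up to time t. By symmetry, $EN_t=2EN_t^+$.

Suppose first that X is not compound Poisson. Then $P(X_t>0)=P(X_t\ge0)=1/2$ for t > 0, the point 0 is regular for (0,∞), and $\bar X-X$ has a continuous local time L at 0. By Fristedt's formula [7, Ch. VI], L can be normalized so that its inverse has Laplace exponent

$$\exp\int_0^\infty(e^{-t}-e^{-\lambda t})P(X_t\ge0)\frac{dt}t=\sqrt\lambda .$$

Thus $E\int e^{-\lambda t}dL_t=\lambda^{-1/2}$, which gives $EL_t=2\sqrt{t/\pi}$.

The increments $L_{U_{i+1}}-L_{U_i}$ are i.i.d. Their mean u is positive by regularity. It is finite because $L_{U_1}$ is at most the passage time of the ladder height subordinator above δ. Wald's identity gives

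$$u\,(EN_t^++1)=EL_{U_{N_t^++1}} .$$

Let t′ be the first time at or after t when $X=\bar X$. Then $L_{t'}=L_t$, and $X_{t'}$ is at least the recorded maximum at time t. So $U_{N_t^++1}$ comes no later than the first rise by δ after t′. By the strong Markov property,

$$EL_t\le u\,(EN_t^++1)\le EL_t+u .$$

This is (d), with $c=4/(u\sqrt\pi)$.

If X is compound Poisson, apply this result to $X+\epsilon W$ with threshold $\delta-\sqrt\epsilon$, where W is an independent Wiener process. Call the constant $c_\epsilon$. On [0,t], X takes finitely many values. So a.s., for all small ε, an increment of $X+\epsilon W$ within [0,t] reaches $\delta-\sqrt\epsilon$ in a given direction exactly when that of X reaches δ. The two sample counts then agree.

The renewal intervals exceed 1 with a probability bounded below uniformly in small ε. So the counts are bounded in L², and their means converge. The constants $c_\epsilon$ are therefore bounded, and any subsequential limit c satisfies (d). Finally, c > 0 because $N_t\to\infty$. ∎

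## 6. Proof of Theorem 3

Rescale time so that σ = 1. Let Π be the Lévy measure. Constants C, c > 0 may depend on X and δ.

We first show that $\mu_+<\infty$; the proof for $\mu_-$ is the same. A centred random walk of finite variance has ladder heights of finite mean (Spitzer [8]). So $EX_m<\infty$, where m is the first integer time with $X_m\ge\delta$. Choose b with $P(\inf_{s\le1}X_s>-b)\ge1/2$. For x > δ+b, the strong Markov property gives

$$P(X_{\tau_\delta^+}>x)\le2P(X_m>x-b),$$

and the claim follows.

### 6.1 Exit estimates

For a ≥ δ, let $T_a$ be the exit time from (−δ,a), and let $H_a=\{X_{T_a}\ge a\}$. Thus $P(H_a)=p_+(a-\delta)$. Wald's identity $EX_{T_a}=0$ reads

$$aP(H_a)=w(a)-\eta(a),\tag{11}$$

where

$$w(a)=E\big[|X_{\tau^-_\delta}|;H_a^c\big],\qquad\eta(a)=E[X_{T_a}-a;H_a].$$

The function w is nondecreasing, with $w(\delta)>0$ and limit $\mu_-$. In particular $P(H_a)\le\mu_-/a$.

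By the central limit theorem, there are C and c with

$$P(X_{Cy^2}\ge y)\ge c\quad\text{for all }y\ge1.\tag{12}$$

So for y ≥ 1 and any starting point, the expected time spent in [b−y,b) before reaching [b,∞) is at most Cy². It follows that $E(T_{2b}-T_b)\le P(H_b)\,Cb^2\le Cb$ for b ≥ δ. Summing over dyadic b gives

$$ET_a\le Ca.\tag{13}$$

For y ≥ 1, the expected time spent in [a−y,a) before $T_a$ is at most $C\min(y^2/a,\,a)$. Indeed, if a ≥ 2δ and y ≤ a/2, the process must first reach a/2, which has probability at most C/a. In the other cases (13) suffices.

An overshoot is at most the jump that causes it. Jumps of size at most 1 therefore contribute at most $P(H_a)$ to η(a). Applying the compensation formula to the larger jumps gives

$$\eta(a)\le\bar\eta(a):=\frac Ca+C\int_{|y|>1}|y|\min(y^2/a,\,a)\,\Pi(dy).$$

Since $\sum_{i\ge0}\min(y^22^{-i},2^i)\le C|y|$, finite variance implies

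$$\sum_{i\ge0}\ \sup_{2^i\delta\le a<2^{i+1}\delta}\bar\eta(a)<\infty.\tag{14}$$

In particular $\eta(a)\to0$, so $aP(H_a)\to\mu_-$ and $aP(H_a)$ is bounded below on [δ,∞). Take logarithms in (11), and argue in the same way for −X. This gives

$$\Lambda_d(a-\delta)=\log a-\log w_d(a)+O(\bar\eta(a)),\qquad a\ge\delta,\tag{15}$$

where each $\log w_d$ is bounded and nondecreasing.

### 6.2 Part (a)

Put $a_k=R_k+\delta$. By (5) and (15), $P(a_{k+1}\ge2a_k\mid\mathcal G_k)\ge c$. So the expected number of the $a_k$ in any dyadic interval is at most 1/c. By (14), $E\sum_k\bar\eta(a_k)<\infty$.

Insert (15) into (4) and sum over the first k runs. The terms $\log a_j$ telescope. The increments of each $\log w_d$ are taken over disjoint intervals, so their sum is bounded. The remaining errors have an integrable sum. Therefore

$$E\sup_k|\log a_k-\Gamma_k|<\infty.\tag{16}$$

By (15) and (16), $Z_k=\Gamma_k+O(1)$ a.s. Lemma 3(iii) gives (1).

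The stopping time $\kappa'=V_n+1$ is at most n, and $a_{\kappa'}\ge r_n\ge n\delta$. By Wald's identity and (16),

$$EV_n+1=E\Gamma_{\kappa'}\ge\log n-C.$$

Theorem 1 supplies the upper bound.

### 6.3 Part (b)

Use the notation of Section 5. The upper sample values $X_{U_i}$ have i.i.d. increments of mean $\mu_+$, and the recorded maximum is within δ of $\bar X_t$. So $N_t^+/\bar X_t\to1/\mu_+$ a.s.

By Donsker's theorem, $\bar X_t/\sqrt t$ converges in law to the modulus of a standard normal variable. Since $N_t^+\le\bar X_t/\delta$, Doob's inequality bounds $N_t^+/\sqrt t$ in L². Hence $EN_t^+\sim\sqrt{2t/\pi}/\mu_+$. The lower samples are treated in the same way.

### 6.4 Part (c)

It suffices to take d = −1. Put a = r+δ and $\mu=\mu_-$. The sampling interval is then a copy of X run until $T_a$. For $\phi(x)\in\{1,x,x^2\}$ and u > 0, define

$$q_a(u,\phi)=a\,E\big[\phi(X_{a^2u}/a);\ T_a>a^2u\big].$$

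At age s, the MMSE estimator adds $E[X_s\mid T_a>s]$ to the last sample. Hence, with 0/0 = 0,

$$\frac{e^{\rm ZOH}}{a^3}=\int_0^\infty q_a(u,x^2)\,du,\qquad\frac{e^{\rm ZOH}-e^{\rm MMSE}}{a^3}=\int_0^\infty\frac{q_a(u,x)^2}{q_a(u,1)}\,du.\tag{17}$$

**Pointwise limit.** We claim that $q_a(u,\phi)\to\mu\,q(u,\phi)$, where

$$q(u,\phi)=2\sum_{k\ge1}k\pi\,e^{-k^2\pi^2u/2}\int_0^1\phi(y)\sin(k\pi y)\,dy .$$

Fix u and $0<\epsilon<1/2$ with $\sqrt\epsilon<u/2$. Choose $\gamma_a\to0$ with $\eta(\epsilon a)/\gamma_a\to0$. Let

$$F=\{T_{\epsilon a}\le\sqrt\epsilon\,a^2,\ \ \epsilon\le X_{T_{\epsilon a}}/a\le\epsilon+\gamma_a\}.$$

By (13) and Markov's inequality,

$$aP(T_{\epsilon a}>\sqrt\epsilon\,a^2)\le C\sqrt\epsilon,\qquad aP(X_{T_{\epsilon a}}/a>\epsilon+\gamma_a)\le\eta(\epsilon a)/\gamma_a\to0.$$

Also $aP(H_{\epsilon a})\to\mu/\epsilon$. Therefore, as a → ∞,

$$aP(F)=\mu/\epsilon+O(\sqrt\epsilon)+o(1),\qquad aP(T_a>a^2u,\ F^c)\le C\sqrt\epsilon+o(1).\tag{18}$$

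Let $Q_a(x,v)$ be the expectation of φ at time v for the process $x+X_{a^2\cdot}/a$, killed on leaving (−δ/a,1). By Donsker's theorem, $Q_a$ converges locally uniformly on (0,1)×(0,∞) to its Brownian counterpart

$$Q(x,v)=2\sum_{k\ge1}\sin(k\pi x)\,e^{-k^2\pi^2v/2}\int_0^1\phi(y)\sin(k\pi y)\,dy .$$

By the strong Markov property, the contribution of F to $q_a(u,\phi)$ is

$$a\,E\big[Q_a(X_{T_{\epsilon a}}/a,\ u-T_{\epsilon a}/a^2);\ F\big].$$

As ε → 0, $Q(\epsilon,v)/\epsilon\to q(u,\phi)$ uniformly for $v\in[u-\sqrt\epsilon,u]$. The claim follows from (18), by letting a → ∞ and then ε → 0.

**Domination.** By Cauchy–Schwarz, both integrands in (17) are at most $q_a(u,x^2)$. Put $t=a^2u$. Optional stopping gives

$$E[X_t;T_a>t]=-E[X_{T_a};T_a\le t]\le\mu .$$

Therefore $q_a(u,x^2)\le E[|X_t|;T_a>t]\le\mu+2\delta$. For u ≥ 1 and large a, (12), (13) and the Markov property give

$$q_a(u,x^2)\le aP(T_a>a^2u)\le aP(T_a>a^2)\,Ce^{-cu}\le Ce^{-cu}.$$

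So dominated convergence applies in (17).

**Evaluation.** Direct integration gives

$$q(u,1)=4\sum_{k\text{ odd}}e^{-k^2\pi^2u/2},\qquad q(u,x)=2\sum_{k\ge1}(-1)^{k+1}e^{-k^2\pi^2u/2},$$

$$\int_0^\infty q(u,x^2)\,du=\frac4{\pi^2}\sum_{k\ge1}\frac{(-1)^{k+1}}{k^2}-\frac{16}{\pi^4}\sum_{k\text{ odd}}\frac1{k^4}=\frac16 .$$

Thus $e^{\rm ZOH}\sim\mu a^3/6$, and the relative gain tends to $6\int_0^\infty q(u,x)^2/q(u,1)\,du$. The substitution $v=\pi^2u/2$ turns this integral into G.

**Accumulated error.** Suppose $E|X_1|^3<\infty$. We have $r_{j+1}\le r_j+\delta+|\Delta X_{S_{j+1}}|$. By the compensation formula and (13), the conditional third moment of this jump, given the path up to $S_j$, is at most $1+C(r_j+\delta)$. By induction, $Er_j^3<\infty$ for every j.

Since $e^{\rm ZOH}(r,d)\le C(r+\delta)^3$, every term of $\mathcal J_n=\sum_{j<n}E\,e(r_j,D_j)$ is finite (take either sign for $D_0$). Because $r_j\ge j\delta$, the ratio of the j-th MMSE and ZOH terms tends to 1−G, and the ZOH terms tend to infinity. So the ratio of the sums also tends to 1−G. ∎

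## 7. Proof of Theorem 4

Let α be the index of X, and put $\theta_d=P(dX_1>0)$. By Rogozin's formula [9], the process started at x ∈ (0,1) leaves (0,1) upwards with probability

$$\frac{\Gamma(\alpha)}{\Gamma(\alpha\theta_+)\Gamma(\alpha\theta_-)}\int_0^xy^{\alpha\theta_--1}(1-y)^{\alpha\theta_+-1}dy .$$

Apply this to X and to −X, using scaling, with $x=\delta/(r+2\delta)$. For constants $c_\pm$, we obtain

$$\Lambda_d(r)=\alpha\theta_{-d}\log(r+2\delta)+c_d+O\big(1/(r+2\delta)\big).\tag{19}$$

By Lemma 2, $Z_k$ grows at least linearly. So $R_k$ grows at least geometrically, and the error terms in (19) are a.s. summable along $(R_k)$. Insert (19) into (4), divide by $\theta_{-d_k}$, and sum. This gives

$$\alpha(1-\theta)\log(R_k+2\delta)=Y_k+O(1),\qquad Y_k:=\sum_{j\le k}\frac{1-\theta}{\theta_{-d_j}}\,\xi_j .$$

By (19), $Z_j=\alpha\theta_{d_j}\log(R_j+2\delta)+O(1)$, and $\theta_{d_j}$ alternates between θ and 1−θ. So $\max_{j\le k}Z_j$ lies between $Y_{k-1}-O(1)$ and $Y_k+O(1)$. Lemma 3(ii) now gives

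$$\log\nu_k=Y_k+O(\log k)\quad\text{a.s.}$$

The increments $Y_{2i}-Y_{2i-2}$ are i.i.d., with the law of $\xi_1+\frac{1-\theta}\theta\xi_2$. Their mean is $m=1/\theta$, and their variance is $s^2=(\theta^2+(1-\theta)^2)/\theta^2$.

Since $V_n=\#\{k\ge1:\log\nu_k<\log n\}$, the renewal strong law and central limit theorem apply; the O(log k) error is negligible in both. Each increment corresponds to two reversals. The limiting rate is therefore $2/m=2\theta$, and the limiting variance is $4s^2/m^3=4\theta(\theta^2+(1-\theta)^2)$. ∎
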